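\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\A}{\mathscr A}
\newcommand{\Acv}{\mathscr A_{\rm cv}}
\newcommand{\CC}{\mathfrak C}
\newcommand{\V}{\mathscr V_{d-1}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Confidence Regions for Level Sets Without Smoothness:\\ Finite Sample Validity and Sharp Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
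Confidence regions for a density level set usually rest on smoothness of the density, which is needed to control a bias. We show that geometric information about the set can take its place. A single data-dependent family of sets contains the level set with prescribed probability, for every distribution and in finite samples. Restricting this family to convex sets, or to sets with a rolling ball property, gives confidence regions that are asymptotically as small as possible, including the constant. If the density leaves the level like the power $\gamma$ of the distance to a $C^2$ contour, the optimal width has order $(\log n/n)^{2/(d+1+4\gamma)}$, and its constant is determined by a variational problem involving the curvature. One procedure attains it for all $\gamma>0$. The matching lower bounds hold at each individual density.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a density $f$ on $\R^d$, $d\ge2$, and let $c>0$. The objects of interest are the level set and its contour,
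\[
\LL=\{x\in\R^d: f(x)\ge c\}\quad\text{and}\quad \MM=\partial\LL .
\]
We determine how small a confidence region for these objects can be when nothing is known about the smoothness of $f$, and we construct regions of that size. The only prior information is that $\LL$ is convex, or that a ball of given radius rolls freely on both sides of $\MM$.

These are classical restrictions in level set estimation. Convexity goes back to Hartigan (1987), Polonik (1995) and Tsybakov (1997), and the rolling condition to Walther (1997). Brunel (2018) and Rodr\'iguez-Casal and Saavedra-Nieves (2019) describe later developments. Singh et al.\ (2009) give an estimator that adapts to the steepness of $f$ at the contour. All of this work concerns point estimation.

Confidence regions have been built from kernel estimators by Mammen and Polonik (2013), Chen et al.\ (2017) and Qiao and Polonik (2019). The last paper, our starting point, compares \emph{vertical} regions $\{|\wh f-c|\le \wh a_n\}$ with \emph{horizontal} regions, which are tubes around an estimated contour. The guarantees are asymptotic. They either refer to a smoothed version of $\LL$, or they use derivatives of $f$ to dispose of the bias. Such smoothness cannot be verified from data, and honest confidence bands cannot adapt to it without further conditions (Low 1997, Gin\'e and Nickl 2010). These papers also leave open what the best region looks like.

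We avoid estimating $f$. The hypothesis $\LL=A$ says that the data are at least as dense on $A$, and at most as dense off $A$, as a homogeneous sample at level $c$. This can be tested without any bias. Let $\CC$ be the family of sets that survive a collection of such tests. For a class $\A$ of sets, put
\begin{equation}\label{regions}
\wh L^{\rm in}=\bigcap_{A\in\CC\cap\A}A,\qquad \wh L^{\rm out}=\bigcup_{A\in\CC\cap\A}A,\qquad \wh C=\wh L^{\rm out}\setminus{\rm int}\,\wh L^{\rm in}.
\end{equation}
If $\LL\in\CC\cap\A$, then $\wh L^{\rm in}\subset\LL\subset\wh L^{\rm out}$ and $\MM\subset\wh C$.

To describe the main result, suppose that $|f-c|\approx b(x)|t|^\gamma$ at normal distance $t$ from $x\in\MM$. Put $\beta=d+1+4\gamma$ and
\begin{equation}\label{width}
w_n^\pm(x)=\left(\frac{2(d-1)}{\beta}\,\frac{c}{b(x)^2\,V^\pm(x)}\,\frac{\log n}{n}\right)^{2/\beta},
\end{equation}
where $V^\pm(x)$, defined in (\ref{V}), depends on $\A$, on $\gamma$ and on the curvature at $x$. Then $w_n^+$ and $w_n^-$ are the optimal outer and inner widths, uniformly along the contour. At most points of the contour they can be reduced by the factor $4^{-2/\beta}$, and by no more. Our region achieves both without knowledge of $\gamma$, $b$ or the curvature. The contributions are
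\begin{itemize}
\item[(i)] regions with finite sample coverage for all densities whose level set lies in $\A$, with no tuning parameter in the convex case;
\item[(ii)] finite sample bounds on their size, and a certificate for the homology of $\LL$;
\item[(iii)] sharp adaptation to every exponent $\gamma>0$ (Theorem \ref{upper});
\item[(iv)] matching lower bounds at each density, showing that every honest region essentially contains ours (Theorem \ref{lower} and Corollary \ref{smallest}).
\end{itemize}

The closest earlier work is on confidence bands under shape constraints. The idea of inverting multiscale tests within a qualitative class is taken from Hengartner and Stark (1995) and D\"umbgen (2003). The latter obtains sharp constants for monotone and convex regression curves, and Datta et al.\ (2024) treat several dimensions. M\"uller et al.\ (2023) construct inner confidence sets for a level set of a monotone regression function that are optimal up to logarithmic factors. In these papers the whole function is constrained. Here only the sign of $f-c$ is, and the class of densities is not convex. Variational problems as a source of sharp constants appear in Donoho (1994), and the family in Section \ref{counts} is a hit-or-miss neighborhood in the sense of Matheron (1975). Other debts are recorded where they arise.

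Section \ref{counts} gives a simple construction with the optimal rate. Section \ref{patterns} refines it and states the optimality results. Section \ref{geometry} discusses their geometric content, and Section \ref{conclusion} their limits. The proofs are in Section \ref{proofs}.

\section{Confidence regions based on local counts}\label{counts}

Throughout, $n\ge4$, $0<\alpha<1$ and $m=d-1$. We write $|T|$ for Lebesgue measure, $\V$ for surface measure, $B(x,r)$ for an open ball, and $\MM\oplus w=\{z:{\rm dist}(z,\MM)\le w\}$. The law of $X_1$ is $P$, and $P_k$ is the empirical measure of $X_1,\dots,X_k$. A closed set $A$ is called a \emph{level set of $P$} if $P(T)\ge c|T|$ for all Borel $T\subset A$ and $P(T)\le c|T|$ for all Borel $T\subset A^c$. If $\LL$ is closed, it is a level set of $P$.

We consider two models. The class $\Acv$ consists of all compact convex sets. For $r>0$, the class $\A_r$ consists of all compact sets $A$ such that each $z\in\partial A$ has a unit vector $\nu_A(z)$ with
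\[
B(z-r\nu_A(z),r)\subset A\quad\text{and}\quad B(z+r\nu_A(z),r)\subset A^c .
\]
These sets may have several components and holes. Their boundaries have reach at least $r$ (Federer 1959).

Let $\mathscr T$ be the class of bounded sets of the form $\{q_1>0,\,q_2>0,\,q_3>0\}$, where the $q_i$ are polynomials of degree at most two. It contains all open ellipsoids. For $k\le n$ put
\[
\sigma_k^2=\frac4k\left\{3\binom{d+2}{2}\log(2n+1)+\log\frac{16n^2}{\alpha}\right\}.
\]
Call $T\in\mathscr T$ \emph{$k$-heavy} if $\sqrt{P_k(T)}>\sqrt{c|T|}+\sigma_k$, and \emph{$k$-light} if $\sqrt{P_k(T)}<\sqrt{c|T|}-\sigma_k$. Define
\[
\CC_{n,1}=\{A\text{ closed}: A\text{ meets every $n$-heavy set and contains no $n$-light set}\},
\]
and let $\wh C_{n,1}$ be the region (\ref{regions}) for this family. Its size is governed by the margin function
\[
\phi(w)=\inf\big\{|\sqrt{f(z)}-\sqrt c|:\ {\rm dist}(z,\MM)\ge w\big\}.
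\]

\begin{theorem}\label{finite}
For every $P$ there is an event $\Omega_n$ of probability at least $1-\alpha/(2n)$ on which the following statements hold for all $c>0$.
\begin{itemize}
\item[(a)] Every level set of $P$ belongs to $\CC_{n,1}$.
\item[(b)] Let $\LL\in\A_r$. Take $\A=\A_r$ or, if $\LL$ is also convex, $\A=\Acv$. If
\begin{equation}\label{signal}
0<w\le r/12\quad\text{and}\quad 3^{-d}|B(0,1)|\;r^{(d-1)/2}\,w^{(d+1)/2}\,\phi(w)^2>4\sigma_n^2,
\end{equation}
then $A\triangle\LL\subset\MM\oplus4w$ for all $A\in\CC_{n,1}\cap\A$, and $\wh C_{n,1}\subset\MM\oplus 4w$.
\item[(c)] Let $\LL$ be any compact convex set with interior points, and $\A=\Acv$. There is a constant $C$, depending only on $\LL$, such that $|\wh C_{n,1}|\le Cw$ whenever $w\le1/C$ and $w^{(d+1)/2}\phi(w)^2\ge C\sigma_n^2$.
\end{itemize}
\end{theorem}

\begin{remark}{\em
a) If $\phi(w)$ is bounded below by a positive multiple of $w^\gamma$ near zero, with $\gamma\ge0$, then (b) and (c) give the rate $(\log n/n)^{2/\beta}$. This covers jumps, cusps and vanishing gradients.

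b) In the convex model the radius $r$ in (b) is not used by the procedure.

c) Both $c$ and $\A$ may be chosen after looking at the data. For an upper semicontinuous quasi-concave density, for instance, all level sets are covered at once.

d) Volumes of our regions are understood as outer measures, and probability bounds refer to measurable events on which the assertions hold.}
\end{remark}

Qiao and Polonik (2019) suggest relating inner and outer regions to the homology estimator of Bobrowski et al.\ (2017). The image construction of the latter paper here gives a certificate whose condition can be checked from the data. We write $H_j$ for singular homology.

\begin{corollary}\label{homology}
Let $\LL\in\A=\A_r$, and form (\ref{regions}) with $\CC_{n,1}$. On $\Omega_n$, if every point of $\wh C_{n,1}$ is within distance $r/2$ of both $\wh L^{\rm in}$ and $(\wh L^{\rm out})^c$, then
\[
H_j(\LL)\cong{\rm image}\big(H_j(\wh L^{\rm in})\to H_j(\wh L^{\rm out})\big)\quad\text{for all }j.
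\]
The condition holds on $\Omega_n$ if (\ref{signal}) is satisfied for some $w<r/16$.
\end{corollary}

\section{Confidence regions based on local patterns}\label{patterns}

\subsection{Construction}

To reach the optimal constant we add further tests. A small part of the sample locates the contour, and the rest is used to rule out local deformations of it. The following three steps are carried out for every pair $(h,J)$, where $h=2^{-i}$ and $i,J$ are integers with $1\le i\le\log_2n$ and $2\le J\le\log_2 n$. Put $k_J=\lceil n/J\rceil$.

\medskip\noindent
{\sc Step 1: Charts.} A \emph{chart} is a map
\[
\Psi(y,s)=a+hEy+h^2\big(s-\tfrac12y^TQy\big)e,\qquad (y,s)\in\R^m\times\R .
\]
Here $a\in\R^d$ is the \emph{base point}, $(E,e)$ is an orthogonal $d\times d$ matrix with last column $e$, and $Q$ is symmetric with operator norm at most $J$. A chart is a bijection with Jacobian $h^{d+1}$. Consider the open balls $B\subset\{\|y\|\le2^J\}$ of radius $2^J/J$ and the open intervals $I$ of length $1/J$, both with rational centers. The sets $\Psi(B\times I)$ lie in $\mathscr T$. We \emph{accept} $\Psi$ if they are $k_J$-light whenever $I\subset(0,1)$ and $k_J$-heavy whenever $I\subset(-1,0)$.

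Fix a sequence of charts that is dense in the parameter space. For each cube of the grid $h\mathbb Z^d$, \emph{select} the first accepted chart in this sequence whose base point lies in the cube, if there is one. Only finitely many charts are selected, since heavy sets contain data points.

\medskip\noindent
{\sc Step 2: Patterns and batches.} A \emph{template} is a nonzero function $\omega$ with values in $\{j/J:|j|\le J^2\}$ that vanishes off $[-J,J)^d$ and is constant on the cubes of the grid $J^{-1}\mathbb Z^d$. A \emph{pattern} is a function $\psi=\omega\circ\Psi^{-1}$, with $\Psi$ a selected chart. A set $A$ \emph{fits} $\psi$ if
\[
\{\psi>0\}\subset A\quad\text{and}\quad\{\psi<0\}\subset A^c .
\]
The support of $\psi$ lies within $dJ^3h$ of the base point. Color the cubes of $h\mathbb Z^d$ by their indices modulo $3dJ^3$. A \emph{batch} consists of all patterns with a given template whose base points have a given color and lie in a given cube of $J^{-1}\mathbb Z^d$. The patterns in a batch have disjoint supports. Let $K$ be the number of nonempty batches, and $\kappa=\alpha/(2K\log_2^2n)$.

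\medskip\noindent
{\sc Step 3: Tests.} Draw an independent Poisson variable $\tau$ with mean $\lambda=(1-1/J)(n-k_J)$. If $\tau>n-k_J$, reject nothing. Otherwise put
\[
Y_\psi=\sum_{j=k_J+1}^{k_J+\tau}\psi(X_j),\qquad p_\psi=G_\psi(Y_\psi),
\]
where $G_\psi$ is the distribution function of the sum of $\psi$ over a homogeneous Poisson process of intensity $\lambda c$. Reject $\psi$ if
\begin{equation}\label{rule}
p_\psi\le\kappa\Big(1-\max_{\psi'\text{ in the batch of }\psi}p_{\psi'}\Big).
\end{equation}

Let $\CC_{n,2}$ consist of the members of $\CC_{n,1}$ that fit no rejected pattern, for any pair $(h,J)$. Let $\wh C_{n,2}$ be the region (\ref{regions}) for this family. Note that $\CC_{n,2}$ does not depend on the model $\A$.

Rule (\ref{rule}) uses the largest $p$-value to gauge how many hypotheses are true. Using the opposite tail for this purpose is a familiar idea in multiple testing; see Schweder and Spj{\o}tvoll (1982) and Janson and Su (2016).

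\subsection{Asymptotic size}

Write $\langle t\rangle^\gamma={\rm sign}(t)|t|^\gamma$. The following assumptions concern the density at which size is evaluated. They play no role in coverage.

\medskip\noindent
{\sc Assumptions:}

\smallskip\noindent
({\bf F1}) $\LL$ is the closure of a nonempty bounded open set with $C^2$ boundary, and $\phi(w)>0$ for all $w>0$. We denote by $\nu(x)$ the outer unit normal and by $S_x$ the second fundamental form, written as an $m\times m$ matrix in an orthonormal frame and positive definite for a ball.

\smallskip\noindent
({\bf F2}) For some $\gamma>0$ and some continuous $b:\MM\to(0,\infty)$, uniformly in $x\in\MM$,
\[
c-f(x+t\nu(x))=(b(x)+o(1))\langle t\rangle^\gamma\quad\text{as }t\to0 .
\]
({\bf G}) Either $\A=\A_r$ and $\LL\in\A_{r'}$ for some $r'>r$, or $\A=\Acv$, $\LL$ is convex and every $S_x$ is positive definite.

\medskip
The densities considered by Qiao and Polonik (2019) satisfy ({\bf F1}) and ({\bf F2}) with $\gamma=1$ and $b=\|\nabla f\|$.

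Let $\KK$ be the set of symmetric matrices with eigenvalues in $[-1/r,1/r]$ if $\A=\A_r$, and in $[0,\infty)$ if $\A=\Acv$. Under ({\bf G}), $S_x$ is an interior point of $\KK$. A continuous function $u$ on $\R^m$ is \emph{admissible at $x$} if $S_x-\nabla^2u\in\KK$ in the sense of distributions. In terms of $v(y)=u(y)-\frac12y^TS_xy$, this means that both functions $\|y\|^2/(2r)\pm v$ are convex in the first model, and that $v$ is concave in the second. Define
\begin{equation}\label{V}
\mathcal E(u)=\frac{1}{2\gamma+1}\int_{\R^m}|u|^{2\gamma+1},\qquad V^\pm(x)=\inf\{\mathcal E(u): u\text{ admissible at }x,\ \pm u(0)\ge1\}.
\end{equation}
Thus $V^\pm(x)$ is the least statistical cost of pushing the contour outward or inward at $x$ while staying in the model. It is positive, finite and continuous (Lemma \ref{var}). With $w_n^\pm$ from (\ref{width}), define the shells
\[
W_n(\theta)=\{x+t\nu(x):\ x\in\MM,\ -\theta w_n^-(x)\le t\le\theta w_n^+(x)\},
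\]
and put $\theta_*=4^{-2/\beta}$. Their volumes are $|W_n(\theta)|=(\theta+o(1))\int_\MM(w_n^++w_n^-)\,d\V$.

\begin{theorem}\label{upper}
(a) For every $P$ and every $n\ge4$, with probability at least $1-\alpha$, all level sets of $P$ belong to $\CC_{n,2}$.

(b) Suppose that ({\bf F1}), ({\bf F2}) and ({\bf G}) hold. For every $\eta>0$, with probability tending to one,
\[
\wh C_{n,2}\subset W_n(1+\eta)\qquad\text{and}\qquad|\wh C_{n,2}\setminus W_n(\theta_*)|\le\eta\,|W_n(\theta_*)| .
\]
\end{theorem}

\subsection{Optimality}

Neither statement in (b) can be improved. This remains true for competitors that only have to cover the contour, and only for smooth densities. Let $\mathcal F(\A)$ be the class of compactly supported $C^2$ densities $g$ with $\{g\ge c\}\in\A$ and $\nabla g\ne0$ on $\{g=c\}$. For a possibly randomized region $C_n$ whose indicator is jointly measurable, put
\[
{\rm cov}(C_n)=\inf_{g\in\mathcal F(\A)}\PP_g\big(\{g=c\}\subset C_n\big).
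\]

\begin{theorem}\label{lower}
Suppose that $f$ satisfies ({\bf F1}), ({\bf F2}) and ({\bf G}). Let $C_n$ be any sequence of regions, and $0<\eta<1$.

(a) For either choice of sign and every nonempty relatively open $U\subset\MM$,
\[
\PP_f\big(x\pm(1-\eta)w_n^\pm(x)\nu(x)\in C_n\text{ for some }x\in U\big)\ge{\rm cov}(C_n)-o(1).
\]

(b) We have
\[
\PP_f\big(|W_n(\theta_*)\setminus C_n|\le\eta\,|W_n(\theta_*)|\big)\ge{\rm cov}(C_n)-o(1).
\]
\end{theorem}

Combining the two theorems gives the following.

\begin{corollary}\label{smallest}
Suppose that $f$ satisfies ({\bf F1}), ({\bf F2}) and ({\bf G}), and that ${\rm cov}(C_n)\ge1-\alpha-o(1)$. Then, for every $\eta>0$,
\[
\liminf_{n\to\infty}\PP_f\big(|\wh C_{n,2}\setminus C_n|\le\eta\,|C_n|\big)\ge1-\alpha .
\]
This holds even if $C_n$ was designed with this particular $f$ in mind.
\end{corollary}

\section{Size of confidence regions and geometry}\label{geometry}

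1. The optimal region is neither vertical nor horizontal. For $\gamma=1$, a vertical region has local width proportional to $\|\nabla f\|^{-1}$, while a tube has constant width. The optimal width is proportional to $\|\nabla f\|^{-4/(d+5)}(V^\pm)^{-2/(d+5)}$. It reacts to the slope more weakly than a vertical region does, and it also reacts to curvature.

\medskip\noindent
2. In the convex model the dependence on curvature is explicit. The substitution $y\mapsto S_x^{1/2}y$ gives $V^\pm(x)=v^\pm(\det S_x)^{-1/2}$, where $v^\pm$ depends only on $d$ and $\gamma$. The optimal volume is therefore proportional to
\[
\Big(\frac{\log n}{n}\Big)^{2/\beta}\int_\MM b^{-4/\beta}(\det S_x)^{1/\beta}\,d\V .
\]
For constant $b$ and $\gamma\downarrow0$, the integral becomes a multiple of the affine surface area. Moreover,
\[
v^-=(2\pi)^{m/2}\,\Gamma(2\gamma+1)/\Gamma(\beta/2+1).
\]
Indeed, take $S_x$ to be the identity. By concavity, an admissible $u$ with $u(0)\le-1$ lies below $-1+\xi^Ty+\|y\|^2/2$ for some $\xi$. The negative part of this function has the least energy when $\xi=0$, and $\min(0,\|y\|^2/2-1)$ is admissible.

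\medskip\noindent
3. Giving up bounds on derivatives has a price. For $\gamma=1$ the optimal exponent is $2/(d+5)$, whereas kernel regions at the usual bandwidth have exponent $2/(d+4)$. By Theorem \ref{lower}, any sequence of regions of width $o_P((\log n/n)^{2/(d+5)})$ at a single such $f$ has ${\rm cov}(C_n)\to0$, even when the level set is known to be convex. This does not conflict with limit theorems for a fixed density. It shows that they cannot be made uniform by geometric information of the present kind.

\medskip\noindent
4. The factor $\theta_*$ corresponds to a fourfold sample size. The contour has room for about $N=n^{m/\beta}$ disjoint local deformations. Suppose that each has squared signal-to-noise ratio $2\rho\log N$. A single deformation is undetectable if $\rho<1$, which determines the maximal width. As many as $k$ of them are undetectable if $k\ll N^{1/2-\rho}$. Once $k\gg N^{\rho}$, some of these $k$ look like typical undeformed sites, so typical sites must be covered. The two conditions meet at $\rho=1/4$, a point on the detection boundary for sparse mixtures of Ingster (1997) and Donoho and Jin (2004).

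\section{Conclusion}\label{conclusion}

For two standard geometric models, honest inference on a level set needs no smoothness of the density, and its first order cost is now known exactly.

Some limitations should be kept in mind. Coverage is at least $1-\alpha$, and we do not claim that it converges to $1-\alpha$. For nonconvex sets a lower bound on the rolling radius has to be supplied. Some restriction of this kind is unavoidable, because a change of $f$ on a tiny ball can create a new component without being detectable. The construction in Section \ref{patterns} establishes what is attainable; we offer no efficient algorithm for it and no numerical study. Finally, the sharp constant is not determined for densities that jump at the contour, or for convex sets with corners or flat pieces. Theorem \ref{finite} does apply in those cases.

\section{Proofs}\label{proofs}

The letter $C$ denotes constants that may change from line to line.

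\subsection{Proof of Theorem \ref{finite}}

The sets $\{q>0\}$ have VC dimension at most $\binom{d+2}2$. Hence $\mathscr T$ picks out at most $(2n+1)^{3\binom{d+2}{2}}$ subsets of any $2k\le 2n$ points. By Lemma \ref{VC}, the event
\[
\Omega_{n,k}=\Big\{\sup_{T\in\mathscr T}\big|\sqrt{P_k(T)}-\sqrt{P(T)}\big|\le\sigma_k\Big\}
\]
fails with probability at most $\alpha/(2n^2)$. Put $\Omega_n=\bigcap_{k\le n}\Omega_{n,k}$. On $\Omega_{n,k}$, a $k$-heavy set has $P(T)>c|T|$ and a $k$-light set has $P(T)<c|T|$. This proves (a). Conversely, on $\Omega_{n,k}$,
\begin{equation}\label{detect}
\big|\sqrt{P(T)}-\sqrt{c|T|}\big|>2\sigma_k\ \text{ implies that $T$ is $k$-heavy or $k$-light, according to the sign.}
\end{equation}

\noindent
{\bf Part (b).} Call an open ellipsoid \emph{large} if its volume is at least that of the ellipsoid with semi-axes $w/3,\sqrt{rw}/3,\dots,\sqrt{rw}/3$. By (\ref{signal}) and (\ref{detect}), a large ellipsoid at distance at least $w$ from $\MM$ is $n$-heavy if it lies in $\LL$, and $n$-light if it lies in $\LL^c$.

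Suppose that $z$ lies in the closure of $B(z_1,r)$ and that $\|z-z_2\|\le r-4w$. Center the above ellipsoid at $(z_1+z_2)/2$, with its short axis along $z_1-z_2$. Its points have squared distance at most $(r-5w/3)^2+rw/9<(r-w)^2$ from both $z_1$ and $z_2$. Thus
\begin{equation}\label{lens}
B(z_1,r)\cap B(z_2,r-w)\ \text{ contains a large ellipsoid.}
\end{equation}

Let $A\in\CC_{n,1}\cap\A_r$, and suppose that $z\in A\triangle\LL$ has distance more than $4w$ from $\MM$. There is a ball $B(z_2,r)$ on the same side of $\MM$ as $z$ with $\|z-z_2\|\le r-4w$. Take $z_2=z$ if the distance is at least $r$, and otherwise take the rolling ball at the nearest point of $\MM$. In the same way, $z$ lies in the closure of a ball $B(z_1,r)$ that is contained in $A$ if $z\in A$, and in $A^c$ otherwise. By (\ref{lens}), $A$ contains a light set or misses a heavy one, a contradiction.

Now let $A\in\CC_{n,1}\cap\Acv$. Every point outside $A$ lies in a ball of radius $r$ disjoint from $A$. The same argument shows that
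\begin{equation}\label{cvin}
B(z_2,r)\subset\LL\quad\text{implies}\quad\overline{B(z_2,r-4w)}\subset A .
\end{equation}
Let $x\in\MM$ and let $\nu$ be a unit vector with $B(x-r\nu,r)\subset\LL$. Call $\langle z-x,\nu\rangle$ the height of $z$. All points of $\LL$ have height at most zero. We claim that
\begin{equation}\label{cvout}
\text{all points of $A$ have height less than }4w .
\end{equation}
Otherwise, by convexity, $A$ has a point $z$ of height exactly $4w$. By (\ref{cvin}), $A$ also contains a disc of radius $2\sqrt{rw}$ at height $-8w$, because $(r-4w)^2-(r-8w)^2\ge4rw$. Consider the cone over this disc with apex $z$. Its sections at heights in $[w,2w]$ are discs of radius at least $\sqrt{rw}/3$ with collinear centers. Between these heights it therefore contains a large ellipsoid, which is light. This contradiction proves (\ref{cvout}). Together, (\ref{cvin}) and (\ref{cvout}) give $A\triangle\LL\subset\MM\oplus4w$.

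Finally, for a closed set $W\supset\MM$ and any family $\CC$,
\begin{equation}\label{toC}
A\triangle\LL\subset W\ \text{ for all }A\in\CC\cap\A\quad\text{implies}\quad\wh C\subset W ,
\end{equation}
because $\wh L^{\rm out}\subset\LL\cup W$ and $\wh L^{\rm in}$ contains the open set $\LL\setminus W$.

\medskip\noindent
{\bf Part (c).} Assume $B(0,r_0)\subset\LL$. Put $w(r)=w\,(r_0/r)^{(d-1)/(d+1)}$, define $r_*$ by $r_*=12w(r_*)$, and let $w_*=w(r_*)$. For $C$ large we have $w_*\le r_0/32$, and all pairs $(r,w(r))$ with $r_*\le r\le r_0$ satisfy (\ref{signal}). The proofs of (\ref{cvin}) and (\ref{cvout}) used only convexity and the one ball in question, so they apply to these pairs.

Let $A\in\CC_{n,1}\cap\Acv$. For $x\in\MM$, let $r(x)$ be the largest $r\le r_0$ such that a closed ball of radius $r$ in $\LL$ contains $x$. We claim that
\begin{equation}\label{radial}
(1-t)x\in A\quad\text{and}\quad(1+t)x\notin A,\qquad\text{where } t=16\min\{w(r(x)),w_*\}/r_0 .
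\end{equation}
Every point of $(1-r_*/r_0)\LL$ is the center of a ball of radius $r_*$ in $\LL$, so it lies in $A$ by (\ref{cvin}). In particular, $B(0,r_0/2)\subset A$. Also, $\langle x,\nu\rangle\ge r_0$ for any outer unit normal $\nu$ at $x$.

If $r(x)\ge r_*$, the second half of (\ref{radial}) follows from (\ref{cvout}). The first half holds because $x/(1+t)$ is a convex combination of the points $x-4w(r(x))\nu$ and $r_0\nu/4$ of $A$. If $r(x)<r_*$, the first half holds because $t>r_*/r_0$. In this case $(1+t)x\in A$ would imply $B((1+t/2)x,2w_*)\subset A$. That ball is large for the pair $(r_*,w_*)$ and has distance at least $6w_*$ from $\LL$, so it is light. This proves (\ref{radial}).

Since $\wh L^{\rm in}$ is convex, its boundary is a null set. Integration along rays now gives
\[
|\wh C_{n,1}|\le Cw\int_\MM r(x)^{-(d-1)/(d+1)}\,d\V(x).
\]
By the rolling theorem of Sch\"utt and Werner (1990), $\V\{x: r(x)\ge s\}\ge(1-s/r_0)^{d-1}\V(\MM)$ for $0\le s\le r_0$. Hence the integral is finite. \eop

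\subsection{Proof of Corollary \ref{homology}}

Let $\LL_-=\LL\setminus(\MM\oplus\frac r2)$ and $\LL_+=\LL\cup(\MM\oplus\frac r2)$. Theorem \ref{finite}(a) and the stated condition give
\[
\LL_-\subset\wh L^{\rm in}\subset\LL\subset\wh L^{\rm out}\subset\LL_+ .
\]
As $\MM$ has reach at least $r$, moving along normals shows that $\LL_-\subset\LL$ and $\LL\subset\LL_+$ are homotopy equivalences. So $H_j(\wh L^{\rm in})\to H_j(\LL)$ is surjective and $H_j(\LL)\to H_j(\wh L^{\rm out})$ is injective, which proves the first claim. Under (\ref{signal}), both distances in the condition are at most $8w$ by Theorem \ref{finite}(b). \eop

\subsection{The variational problem}

Admissibility is preserved by translations and by the scaling $u_t(y)=t\,u(y/\sqrt t)$, $t>0$, and $\mathcal E(u_t)=t^{\beta/2}\mathcal E(u)$. Hence, for $u$ admissible at $x$,
\begin{equation}\label{scale}
\pm u(y_0)\ge t>0\ \text{ for some }y_0\quad\text{implies}\quad\mathcal E(u)\ge t^{\beta/2}V^\pm(x).
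\end{equation}

\begin{lemma}\label{var}
Under ({\bf F1}) and ({\bf G}), the functions $V^\pm$ are positive, finite and continuous. For $x\in\MM$ and $\epsilon>0$ there is $u\in C_c^\infty(\R^m)$ with $\pm u(0)=1$ and $\mathcal E(u)<(1+\epsilon)V^\pm(x)$, such that $S_x-\nabla^2u$ takes its values in a compact subset of ${\rm int}\,\KK$.
\end{lemma}

\noindent{\bf Proof.}
A sufficiently wide smooth bump is admissible, so $V^\pm<\infty$. There is a constant $C>0$ such that $u-C\|y\|^2$ is concave for every admissible $u$. Therefore
\[
2u(y)-u(2y)\ge u(0)-2C\|y\|^2,\qquad u(y)+u(-y)\le2u(0)+2C\|y\|^2 .
\]
If $|u(0)|\ge1$ and $\|y\|^2\le1/(4C)$, one of $|u(y)|,|u(-y)|,|u(2y)|$ is thus at least $1/6$. Hence $V^\pm>0$.

Let $0<t<1$, and use a continuous local frame. If $x'$ is close to $x$, then $S_x+(S_{x'}-S_x)/t\in\KK$. By convexity of $\KK$, the function $(1-t)u$ is then admissible at $x'$ whenever $u$ is admissible at $x$. By (\ref{scale}), $V^\pm(x')\le(1-t)^{-m/2}V^\pm(x)$. The same holds with $x$ and $x'$ exchanged, which proves continuity.

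Take an admissible $u$ that nearly attains the infimum. Mollification preserves admissibility, does not increase $\mathcal E$, and changes $u(0)$ arbitrarily little. It also makes $u$ and $\nabla u$ bounded, since $u\in L^{2\gamma+1}$. Let $\zeta_R=\zeta(\cdot/R)$, where $0\le\zeta\le1$ is a smooth cutoff with $\zeta(0)=1$, and put $\tilde u=(1-t)\zeta_Ru$. Then
\[
S_x-\nabla^2\tilde u=(1-t)(S_x-\zeta_R\nabla^2u)+t\big(S_x+O(1/(tR))\big).
\]
The first matrix in parentheses lies in $\KK$, and the second is close to the interior point $S_x$ for large $R$. Take $t$ small, then $R$ large, and rescale so that the value at the origin is $\pm1$. \eop

\subsection{Proof of Theorem \ref{upper}}

Extend the data to an infinite iid sequence and perform Step 3 for all values of $\tau$. This can only add rejections, and it changes nothing when $\tau\le n-k_J$. Given $X_1,\dots,X_{k_J}$, the points used in Step 3 then form a Poisson process with mean measure $\lambda P$.

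\medskip\noindent
{\bf Part (a).} Fix $(h,J)$ and condition on $X_1,\dots,X_{k_J}$. Call a pattern \emph{true} if some level set of $P$ fits it. For a true $\psi$, the mean measure is at least $\lambda c|\cdot|$ on $\{\psi>0\}$ and at most $\lambda c|\cdot|$ on $\{\psi<0\}$. By superposition of Poisson processes, $Y_\psi$ is stochastically larger than a variable with distribution function $G_\psi$. So $\PP(p_\psi\le t)\le t$.

Within a batch the $p$-values are independent. If a true pattern is rejected, then $\min p_\psi\le\kappa(1-\max p_\psi)$, where both extrema are over the true patterns of its batch. By Lemma \ref{mirror}, this has probability at most $\kappa$. Summing over batches and over the pairs $(h,J)$ gives at most $\alpha/2$. Together with Theorem \ref{finite}(a), this proves (a).

\medskip\noindent
{\bf Part (b).} From now on, $h=h_n$ is the power of $1/2$ with $2^{-\beta}<nh^\beta/\log n\le1$, and
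\[
N=n^{m/\beta},\qquad\ell=\sqrt{2\log N}.
\]
Then $h^{-m}=N^{1+o(1)}$ and $w_n^\pm\asymp h^2$, and (\ref{width}) reads
\begin{equation}\label{calib}
\frac nc\,b(x)^2\,V^\pm(x)\,w_n^\pm(x)^{\beta/2}=\ell^2 .
\end{equation}
Let $\delta$ be the signed distance to $\MM$, negative inside $\LL$. It is $C^2$ near $\MM$. At $x\in\MM$ its gradient is $\nu(x)$ and its tangential Hessian is $S_x$.

We have $\phi(w)\ge w^\gamma/C$ for small $w$, and in both models $\LL\in\A_r$ for a suitable $r$. So Theorem \ref{finite}(b) gives a constant $C_0$ such that, on $\Omega_n$ and for large $n$,
\begin{equation}\label{crude}
A\triangle\LL\subset\MM\oplus C_0h^2\qquad\text{for all }A\in\CC_{n,1}\cap\A .
\end{equation}
The rest of the proof consists of three lemmas. The first says that the charts flatten the contour.

\begin{lemma}\label{pilot}
For every sufficiently large $J$ there is $n_0(J)$ such that the following holds on $\Omega_{n,k_J}$ for $n\ge n_0(J)$. Every $x\in\MM$ is within $2\sqrt d\,h$ of the base point of a selected chart, and every accepted chart satisfies
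\begin{equation}\label{flat}
\sup_{[-J,J]^d}\Big|\frac{\delta(\Psi(y,s))}{h^2}-s\Big|\le\frac4J,\qquad\|e-\nabla\delta(a)\|\le h,\qquad\|Q-E^T\nabla^2\delta(a)E\|\le\frac1J .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Keep $J$ fixed. For charts with ${\rm dist}(a,\MM)=O(h)$, Taylor's formula gives, uniformly in the chart and in $\|y\|\le2^J$, $|s|\le J$,
\begin{equation}\label{taylor}
h^{-2}\delta(\Psi(y,s))=q(y)+e_0s+o(1).
\end{equation}
Here $e_0=\langle\nabla\delta(a),e\rangle$ and
\[
q(y)=h^{-2}\delta(a)+h^{-1}\nabla\delta(a)^TEy+\tfrac12y^T\big(E^T\nabla^2\delta(a)E-e_0Q\big)y .
\]

Take $a=x\in\MM$, $e=\nu(x)$ and $Q=E^T\nabla^2\delta(x)E$. Then $q=0$ and $e_0=1$, so ({\bf F2}) gives $(c-f)\circ\Psi=h^{2\gamma}(b(x)\langle s\rangle^\gamma+o(1))$. The same is true for a chart from the dense sequence whose parameters differ from these by at most $h^3$. For each set $T=\Psi(B\times I)$ tested in Step 1, the difference $\sqrt{P(T)}-\sqrt{c|T|}$ then has the required sign. For large $n$ its square is at least
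\[
C^{-1}(h^2/J)^{2\gamma}|T|\ge C^{-1}2^{Jm}J^{-2\gamma-d}h^\beta ,
\]
whereas $\sigma_{k_J}^2\le CJh^\beta$. These constants do not depend on $J$. By (\ref{detect}), the chart is accepted if $J$ is large. So some chart is selected in its cube, which proves the first claim.

Now let $\Psi$ be any accepted chart. Each set $\Psi(B\times(-1/J,1/J))$ is connected and meets both $\LL$ and $\LL^c$, so it meets $\MM$. Hence (\ref{taylor}) applies, and each ball $B$ contains a point where $|q|\le2/J$. Let $\bar q$ be the maximum of $|q|$ on $\{\|y\|\le 2^J\}$. By equivalence of norms on quadratic polynomials, $\|\nabla q\|\le C2^{-J}\bar q$ there. Thus $\bar q\le2/J+C\bar q/J$, and $\bar q\le3/J$ for large $J$. The linear and quadratic coefficients of $q$ are then at most $C2^{-J}$.

In particular, $1-e_0^2=\|E^T\nabla\delta(a)\|^2\le h^2/4$. If $e_0$ were negative, (\ref{taylor}) would put the light set $\Psi(B\times(1-1/J,1))$ inside $\LL$, which is impossible. So $e_0\ge1-h^2/4$, and (\ref{flat}) follows. \eop

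Choose $J=J_n\to\infty$ so slowly that $J_n\le\log\log n$ and $n\ge n_0(J_n)$ for large $n$. The procedure uses all pairs, so it suffices to examine $(h_n,J_n)$. For this pair, $\lambda/n\to1$ and $\PP(\tau>n-k_J)\to0$. On $\Omega_{n,k_J}$ there are $O(h^{-m})$ selected charts, and the numbers of templates and of nonempty batches are $N^{o(1)}$. Hence $\kappa=N^{-o(1)}$, and there are at most $N^{1+o(1)}$ patterns. Define
\[
\mu_\psi=\sqrt{\frac\lambda c}\ \frac{\int\psi\,(c-f)}{\|\psi\|_2},
\]
and let the \emph{strength} of a batch be the least $\mu_\psi$ among its patterns. A pattern is \emph{near} $x$ if its base point is within $2\sqrt d\,h$ of $x$.

\begin{lemma}\label{power}
Let $0<\epsilon<1/2$. There are random closed sets $\mathcal N_n\subset\MM$, with $\V(\mathcal N_n)\to0$ in probability, such that the following holds with probability tending to one.
\begin{itemize}
\item[(i)] All patterns in batches of strength at least $(1+2\epsilon)\ell$ are rejected.
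\item[(ii)] In batches of strength at least $(\frac12+2\epsilon)\ell$, all patterns near a point of $\MM\setminus\mathcal N_n$ are rejected.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Condition on values of $X_1,\dots,X_{k_J}$ in $\Omega_{n,k_J}$. All estimates below are uniform in these values and in $\psi$. Let $\bar\psi=\psi/(\sqrt{\lambda c}\,\|\psi\|_2)$ and
\[
Z_\psi=\frac{Y_\psi-\lambda c\int\psi}{\sqrt{\lambda c}\,\|\psi\|_2},\qquad\text{so that}\quad\E Z_\psi=-\mu_\psi .
\]
We have $\|\bar\psi\|_\infty\le J^{2+d/2}(\lambda ch^{d+1})^{-1/2}$. This is at most a negative power of $n$, because $\gamma>0$. Also $f\to c$ uniformly on the supports. Hence, for $|t|\le\log n$,
\[
\log\E e^{t(Z_\psi+\mu_\psi)}=\lambda\int(e^{t\bar\psi}-1-t\bar\psi)f=(1+o(1))\,t^2/2 .
\]
The same formula holds for the analogue $Z^0_\psi$ of $Z_\psi$ under the homogeneous process, with zero in place of $\mu_\psi$. Apply the G\"artner--Ellis theorem (Dembo and Zeitouni 1998, Theorem 2.3.6) along arbitrary sequences of patterns. For each fixed $t>0$ it gives
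\begin{equation}\label{tails}
\PP\big(Z_\psi+\mu_\psi>t\ell\big)=N^{-t^2+o(1)},\qquad\PP\big(\pm Z^0_\psi>t\ell\big)=N^{-t^2+o(1)},
\end{equation}
and the same with weak inequalities. By a union bound, with probability tending to one, $Z_\psi+\mu_\psi\le(1+\epsilon)\ell$ for all $\psi$. We work on this event.

In case (i), $Z_\psi\le-\epsilon\ell$ throughout the batch. All its $p$-values are then at most $N^{-\epsilon^2+o(1)}$, so all satisfy (\ref{rule}).

In case (ii), $Z_\psi\le(\frac12-\epsilon)\ell$ throughout the batch. By (\ref{tails}), the right side of (\ref{rule}) is at least $N^{-(1/2-\epsilon)^2+o(1)}$. A pattern of the batch with $Z_\psi+\mu_\psi\le2\epsilon\ell$ has $Z_\psi\le-\ell/2$. So it has $p_\psi\le N^{-1/4+o(1)}$ and is rejected. Let $\mathcal N_n$ be the set of $x\in\MM$ such that some pattern near $x$ has $Z_\psi+\mu_\psi>2\epsilon\ell$. The conditional expectation of its surface measure is at most $N^{1+o(1)}\cdot N^{-4\epsilon^2+o(1)}\cdot Ch^m\to0$. \eop

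\begin{lemma}\label{blowup}
Let $0<\theta<\theta'$. For large $n$ the following holds on $\Omega_n$. Suppose that $A\in\CC_{n,1}\cap\A$ and $z\in(A\triangle\LL)\setminus W_n(\theta')$, and let $x$ be the point of $\MM$ nearest to $z$. Then $A$ fits a pattern near $x$ whose batch has strength at least $\theta^{\beta/4}\ell$.
\end{lemma}

\noindent{\bf Proof.}
Suppose that this fails along a subsequence, for data in $\Omega_n$, sets $A_n$ and points $z_n=x_n+t_n\nu(x_n)$. Let $\Psi_n$ be a selected chart with base point within $2\sqrt d\,h$ of $x_n$. By (\ref{crude}) and (\ref{flat}), we may pass to a further subsequence along which $x_n\to x$, the frames $(E_n,e_n)$ converge, $Q_n\to S_x$ in the limiting frame, and $t_n/h^2\to t_\infty\ne0$. Below, $\pm$ is the sign of $t_\infty$.

\smallskip
\emph{The limiting profile.} Fix a bounded set of values of $y$. For large $n$, (\ref{crude}) and (\ref{flat}) show that $\Psi_n(y,s)$ lies in $A_n$ at $s=-C_0-1$ and outside $A_n$ at $s=C_0+1$. We claim that for $s$ between these values
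\begin{equation}\label{graph}
\Psi_n(y,s)\in A_n\iff s\le u_n(y),
\end{equation}
where a subsequence of $u_n$ converges locally uniformly on $\R^m$ to a function $u$ that is admissible at $x$. Write $v_n(y)=u_n(y)-\frac12y^TQ_ny$.

For convex $A_n$, (\ref{graph}) is clear, and the $v_n$ are concave and locally uniformly bounded. So a subsequence converges locally uniformly to a concave function.

Let $A_n\in\A_r$. Consider a point $z\in\partial A_n$ on one of the segments under consideration, with nearest point $x'\in\MM$. By (\ref{crude}), $\|z-x'\|\le C_0h^2$, and the balls $B(z-r\nu_{A_n}(z),r)$ and $B(x'+r\nu(x'),r-C_0h^2)$ are disjoint. Therefore $\|\nu_{A_n}(z)+\nu(x')\|\ge2-2C_0h^2/r$. The parallelogram law and (\ref{flat}) give $\|\nu_{A_n}(z)-e_n\|=O(h)$. At every boundary point the segment thus passes from $A_n$ to $A_n^c$. It follows that there is exactly one such point, which is (\ref{graph}).

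The rolling balls also give
\begin{equation}\label{federer}
|\langle\nu_{A_n}(z),z'-z\rangle|\le\|z'-z\|^2/(2r),\qquad z,z'\in\partial A_n .
\end{equation}
Insert $z=a_n+hE_ny+h^2v_n(y)e_n$ and the corresponding point $z'$, and divide by $h^2$. With the locally bounded vectors $\xi_n(y)=E_n^T\nu_{A_n}(z)/h$, we obtain
\[
|v_n(y')-v_n(y)+\xi_n(y)^T(y'-y)|\le\|y'-y\|^2/(2r)+O(h^2).
\]
So the $v_n$ are asymptotically equicontinuous on bounded sets, and a subsequence converges locally uniformly to a continuous $v$. For each $y$, the limit satisfies the same inequality with some vector $\xi(y)$ and no error term. Both functions $\|y\|^2/(2r)\pm v$ therefore have an affine minorant touching at any given point, so they are convex. This proves the claim.

\smallskip
\emph{Its energy.} Write $z_n=\Psi_n(y_n,s_n)$. Since $\|z_n-a_n\|=O(h)$, the $y_n$ are bounded. Since $\delta(z_n)$ and $\delta(a_n)$ are $O(h^2)$, Taylor's formula and (\ref{flat}) give $\langle e_n,z_n-a_n\rangle=O(h^2)$. So the $s_n$ are bounded, and (\ref{flat}) yields $s_n\to t_\infty$. As $z_n\in A_n\triangle\LL$, (\ref{graph}) shows that $\pm u(y_0)\ge|t_\infty|$ at any limit point $y_0$ of $y_n$. Let
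\[
\mathcal G=\{(y,s):\ 0<s<u(y)\ \text{ or }\ u(y)<s<0\}.
\]
This set is open, and $\int_{\mathcal G}|s|^{2\gamma}=\mathcal E(u)\ge|t_\infty|^{\beta/2}V^\pm(x)$ by (\ref{scale}). Choose a continuous $\zeta$, with $0\le\zeta\le1$ and compact support in $\mathcal G$, such that
\begin{equation}\label{zeta}
\int\zeta|s|^{2\gamma}>(\theta/\theta')^{\beta/2}\,|t_\infty|^{\beta/2}\,V^\pm(x).
\end{equation}

\emph{The pattern.} Let $\omega_n$ be the template obtained by evaluating $\zeta\langle s\rangle^\gamma$ at the center of each grid cube and rounding toward zero. For large $n$, the $\omega_n$ are supported in a fixed compact subset of $\mathcal G$ and have the sign of $s$ wherever they are nonzero. They converge uniformly to $\zeta\langle s\rangle^\gamma$. By (\ref{graph}), $A_n$ fits $\omega_n\circ\Psi_n^{-1}$.

All base points in the batch of this pattern tend to $x$, because $J_n\to\infty$. By (\ref{flat}) and ({\bf F2}), every chart $\Psi$ of the batch satisfies $(c-f)\circ\Psi=h^{2\gamma}(b(x)\langle s\rangle^\gamma+o(1))$, uniformly on the support of $\omega_n$. Since $\zeta^2\le\zeta$, the strength of the batch is at least
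\[
(1+o(1))\Big(\frac nc\,b(x)^2h^\beta\int\zeta|s|^{2\gamma}\Big)^{1/2}.
\]
By (\ref{zeta}), (\ref{calib}) and $|t_n|>\theta'w_n^\pm(x_n)$, this eventually exceeds $\theta^{\beta/4}\ell$. This is a contradiction. \eop

To finish the proof, fix $\eta'>0$ and note that $\theta_*^{\beta/4}=1/2$. Apply Lemma \ref{blowup} with $(\theta,\theta')=(1+\eta'/2,1+\eta')$ and with $(\theta,\theta')=(\theta_*+\eta'/2,\theta_*+\eta')$. Apply Lemma \ref{power} with $\epsilon$ sufficiently small. With probability tending to one, every $A\in\CC_{n,2}\cap\A$ then has $A\triangle\LL$ contained in the closed set
\[
W=W_n(\theta_*+\eta')\cup\{z\in W_n(1+\eta'):\ \text{the point of $\MM$ nearest to $z$ lies in }\mathcal N_n\}.
\]
By (\ref{toC}), $\wh C_{n,2}\subset W\subset W_n(1+\eta')$. Moreover, $|W\setminus W_n(\theta_*)|\le Ch^2(\eta'+\V(\mathcal N_n))$, whereas $|W_n(\theta_*)|\asymp h^2$. Taking $\eta'$ small proves (b). \eop

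\subsection{Proof of Theorem \ref{lower}}

We keep the notation $h,N,\ell$ and write ${\rm cov}_n={\rm cov}(C_n)$.

\medskip\noindent
{\em Step 1: Reduction to rough alternatives.} Let $g$ be a density that has a level set $A\in\A$ with $C^2$ boundary and $c|A|<1$. We claim that
\begin{equation}\label{honest}
\PP_g(F\subset C_n)\ge{\rm cov}_n\qquad\text{for every finite }F\subset\partial A .
\end{equation}
Since $n$ is fixed here, it suffices to approximate $g$ in $L^1$ by members of $\mathcal F(\A)$ with contour $\partial A$.

Replace $g$ by $c$ on a thin collar of $\partial A$ and by zero far away, and then mollify. This gives a nonnegative $g_1\in C_c^\infty$, close to $g$ in $L^1$, with $g_1\ge c$ on $A$, $g_1\le c$ off $A$, and $g_1=c$ near $\partial A$. Using the signed distance to $\partial A$, choose a nonnegative $g_0\in C_c^2$ that exceeds $c$ in the interior of $A$, is less than $c$ off $A$, and has nonzero gradient on $\partial A$. Its integral can be any number larger than $c|A|$. For $t$ small and $|\int g_1-1|$ much smaller than $t$, we can therefore arrange that $(1-t)g_1+tg_0$ integrates to one. This is the required approximation.

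\medskip\noindent
{\em Step 2: Local deformations.} Fix $\theta>0$ and $\rho>\theta^{\beta/2}$, and choose $\epsilon>0$ with $(1+\epsilon)\theta^{\beta/2}<\rho$. By Lemma \ref{var} and compactness, we can assign to each $x\in\MM$, measurably, a tangent frame and profiles $u_x^\pm$ from a finite subset of $C_c^\infty$ with the following properties. They satisfy $\pm u_x^\pm(0)=1$ and $\mathcal E(u_x^\pm)\le(1+\epsilon)V^\pm(x)$, and all values of $S_x-\nabla^2u_x^\pm$ lie in one compact subset of ${\rm int}\,\KK$.

Let $z=x+t\nu(x)\in W_n(\theta)$ with $t\neq0$, and let $\pm$ be the sign of $t$. Near $x$, the set $\LL$ is the subgraph of a $C^2$ function over the tangent plane. Add $|t|\,u_x^\pm(y/\sqrt{|t|})$ to this function, and call the resulting set $A_z$. Then $z\in\partial A_z$. With $D_z=B(x+2h\nu(x),h)$, put
\[
\chi_z=(c-f)\one_{A_z\triangle\LL}-\frac{\one_{D_z}}{|D_z|}\int_{A_z\triangle\LL}(c-f).
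\]
This function has integral zero, tends to zero uniformly, and is supported in $B(z,Rh)$ for a constant $R$. Its second term is $O(h^{2\gamma+1})$, whereas $c-f\ge h^\gamma/C$ on $D_z$.

Call $z_1,\dots,z_k$ \emph{separated} if their mutual distances exceed $4Rh$. Performing all $k$ deformations then gives a set $A$ with $z_1,\dots,z_k\in\partial A$. For large $n$, the function $f+\sum_i\chi_{z_i}$ is a density with level set $A$. It exceeds $c$ on a subset of $A$ of positive measure, so $c|A|<1$.

We check that $A\in\A$ for large $n$, uniformly over separated tuples. The surface $\partial A$ is $C^2$ and converges to $\MM$ in $C^1$. On a deformed piece the graph has slope $O(h)$, so its second fundamental form is $S_x-\nabla^2u_x^\pm+o(1)$. Hence the second fundamental form of $\partial A$ stays in a compact subset of ${\rm int}\,\KK$. In the convex model, $A$ is closed, connected and locally convex, so it is convex by the Tietze--Nakajima theorem.

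In the model $\A_r$, the principal curvatures are at most $1/r''$ in absolute value, for a fixed $r''>r$. Moreover, $\partial A$ is locally a graph of small slope over tangent discs of $\MM$ of a fixed small radius. Taylor's formula gives (\ref{federer}) for $A$ and all pairs of boundary points within a fixed small distance. For the other pairs, (\ref{federer}) follows from $C^1$ convergence, because $\MM$ satisfies it with $r'>r$. This inequality says that the two tangent balls of radius $r$ at each boundary point miss $\partial A$. So $A\in\A_r$.

\medskip\noindent
{\em Step 3: Likelihood ratios.} Let the sample size be Poisson with mean $\lambda=n+n^{2/3}$, and apply $C_n$ to the first $n$ points, taking the empty region if there are fewer. This changes all probabilities by $o(1)$, uniformly. Put $\Lambda_z=\prod_j(1+\chi_z/f)(X_j)$. For separated points, the $\Lambda_{z_i}$ are independent under $f$, and their product is the likelihood ratio of $f+\sum_i\chi_{z_i}$. All expectations below are under $f$. By (\ref{honest}),
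\begin{equation}\label{cover}
\E\prod_{i\le k}\Lambda_{z_i}\one\{z_i\in C_n\}\ge{\rm cov}_n-o(1),\qquad\text{uniformly over separated tuples.}
\end{equation}

On $A_z\triangle\LL$, the vertical and normal distances to $\MM$ are asymptotically equal. By ({\bf F2}) and (\ref{calib}), for large $n$,
\[
I_z:=\lambda\int\frac{\chi_z^2}{f}=(1+o(1))\,\frac nc\,b(x)^2|t|^{\beta/2}\mathcal E(u_x^\pm)+O(nh^{\beta+1})\le2\rho\log N .
\]
The exponential formula for Poisson processes and $\|\chi_z/f\|_\infty\to0$ give, for fixed $q\in(1,2]$,
\begin{equation}\label{moments}
\E\Lambda_z=1,\qquad\E\Lambda_z^q\le N^{q(q-1)\rho+o(1)},\qquad\E\Lambda_z\Lambda_{z'}=\exp\Big(\lambda\int\frac{\chi_z\chi_{z'}}f\Big)\le N^{2\rho}.
\end{equation}
Also, $\log\Lambda_z$ has mean $-(\frac12+o(1))I_z$ and variance $(1+o(1))I_z$. By Chebyshev's inequality,
\begin{equation}\label{lowtail}
\sup_z\PP(\Lambda_z<N^{-\rho_1})\to0\qquad\text{for every }\rho_1>\rho .
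\end{equation}

\noindent
{\em Step 4: Proof of (a).} Take $\theta=1-\eta$ and $\rho<1$. Choose $M=N^{1+o(1)}$ separated points $z_j=x_j\pm\theta w_n^\pm(x_j)\nu(x_j)$ with $x_j\in U$, and choose $q\in(1,2]$ with $q\rho<1$. For independent centered variables, $\E|\sum\xi_j|^q\le2\sum\E|\xi_j|^q$ (von Bahr and Esseen 1965). Hence
\[
\E\Big|\frac1M\sum_{j}\Lambda_{z_j}-1\Big|^q\le N^{(q-1)(q\rho-1)+o(1)}\to0 .
\]
Averaging (\ref{cover}) with $k=1$ over $j$ now gives $\PP(z_j\in C_n\text{ for some }j)\ge{\rm cov}_n-o(1)$.

\medskip\noindent
{\em Step 5: Proof of (b).} Take $\theta<\theta_*$ and $\theta^{\beta/2}<\rho<\rho_1<\rho_2<1/4$. Let $k=\lceil N^{\rho_2}\rceil$, and let $\pi$ be the uniform distribution on $W_n(\theta)$. A ball of radius $4Rh$ has $\pi$-measure at most $Ch^m=N^{-1+o(1)}$. So the set $\mathcal S$ of separated $k$-tuples has $\pi^k(\mathcal S)\ge1-k^2N^{-1+o(1)}\to1$. Put
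\[
\Lambda^*=\int_{\mathcal S}\prod_i\Lambda_{z_i}\,d\pi^k,\qquad\bar\Lambda=\int\Lambda_z\,d\pi(z).
\]
For two separated tuples,
\[
\E\prod_i\Lambda_{z_i}\prod_j\Lambda_{z'_j}=\prod_j\exp\Big(\lambda\sum_i\int\frac{\chi_{z_i}\chi_{z_j'}}{f}\Big).
\]
The $j$th factor equals one unless $z'_j$ is within $2Rh$ of some $z_i$. In that case the index $i$ is unique, and the factor is at most $N^{2\rho}$. Integrate the right side over all $(z_j')$, separated or not. This gives
\[
\E(\Lambda^*)^2\le\big(1+kN^{2\rho-1+o(1)}\big)^k\to1,
\]
because $2\rho_2+2\rho<1$. As $\E\Lambda^*\to1$, we conclude that $\Lambda^*\to1$ in $L^2$. Similarly, (\ref{moments}) gives ${\rm Var}\,\bar\Lambda\le N^{2\rho-1+o(1)}=o(k^{-2})$.

Fix $\eta'>0$. By the last bound, (\ref{lowtail}) and Markov's inequality, the event
\[
H=\big\{\bar\Lambda\le1+1/k\big\}\cap\big\{\pi\{z:\Lambda_z<N^{-\rho_1}\}\le\eta'/2\big\}
\]
has probability tending to one. On $H\cap\{\pi(C_n)\le1-\eta'\}$,
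\[
\Big(\int_{C_n}\Lambda_z\,d\pi\Big)^k\le\Big(1+\frac1k-\frac{\eta'}2N^{-\rho_1}\Big)^k\le\exp\Big(1-\frac{\eta'}2N^{\rho_2-\rho_1}\Big)\to0 .
\]
Integrating (\ref{cover}) over $\mathcal S$ therefore yields
\[
{\rm cov}_n-o(1)\le\E\min\Big\{\Lambda^*,\Big(\int_{C_n}\Lambda_z\,d\pi\Big)^k\Big\}\le\PP\big(\pi(C_n)>1-\eta'\big)+o(1).
\]
On the last event, $|W_n(\theta_*)\setminus C_n|\le(1-\theta/\theta_*+\eta'+o(1))\,|W_n(\theta_*)|$. Taking $\theta$ close to $\theta_*$ and $\eta'$ small completes the proof. \eop

\section{Appendix}

The first lemma follows from the relative deviation inequalities of Vapnik and Chervonenkis.

\begin{lemma}\label{VC}
Suppose that $\mathscr T$ picks out at most $M$ subsets of any $2k$ points. Then, for $\sigma>0$,
\[
\PP\Big(\sup_{T\in\mathscr T}\big|\sqrt{P_k(T)}-\sqrt{P(T)}\big|>\sigma\Big)\le8Me^{-k\sigma^2/4}.
\]
\end{lemma}

\noindent{\bf Proof.}
By Theorem 5.1 of Boucheron et al.\ (2005), each of the suprema of $(P-P_k)/\sqrt P$ and of $(P_k-P)/\sqrt{P_k}$ over $\mathscr T$ exceeds $\sigma$ with probability at most $4Me^{-k\sigma^2/4}$. Now use $\sqrt s-\sqrt t\le(s-t)/\sqrt s$ for $s>t\ge0$. \eop

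\begin{lemma}\label{mirror}
Let $p_1,\dots,p_k$ be independent, with $\PP(p_j\le t)\le t$ for all $t\ge0$. Then, for all $k\ge1$ and $\kappa>0$,
\[
\PP\Big(\min_jp_j\le\kappa\big(1-\max_jp_j\big)\Big)\le\frac{\kappa}{1+\kappa}.
\]
\end{lemma}

\noindent{\bf Proof.}
The event is preserved when any $p_j$ is decreased, so we may take the $p_j$ uniform. Then $\min p_j$ and $1-\max p_j$ are the first and last of the $k+1$ uniform spacings. Their ratio is distributed as the ratio of two independent standard exponential variables, which is at most $\kappa$ with probability $\kappa/(1+\kappa)$. \eop

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item von Bahr, B. and Esseen, C.-G. (1965): Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\em Ann. Math. Statist.} {\bf 36}, 299--303.
\item Bobrowski, O., Mukherjee, S. and Taylor, J.E. (2017): Topological consistency via kernel estimation. {\em Bernoulli} {\bf 23}, 288--328.
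\item Boucheron, S., Bousquet, O. and Lugosi, G. (2005): Theory of classification: a survey of some recent advances. {\em ESAIM Probab. Stat.} {\bf 9}, 323--375.
\item Brunel, V.-E. (2018): Methods for estimation of convex sets. {\em Statist. Sci.} {\bf 33}, 615--632.
\item Chen, Y.-C., Genovese, C.R. and Wasserman, L. (2017): Density level sets: asymptotics, inference, and visualization. {\em J. Amer. Statist. Assoc.} {\bf 112}, 1684--1696.
\item Datta, A., Mukherjee, S. and Sen, B. (2024): Optimal confidence bands for shape-restricted regression in multidimensions. {\em arXiv:2401.12753}.
\item Dembo, A. and Zeitouni, O. (1998): {\em Large Deviations Techniques and Applications}, 2nd ed. Springer, New York.
\item Donoho, D.L. (1994): Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. {\em Probab. Theory Related Fields} {\bf 99}, 145--170.
\item Donoho, D. and Jin, J. (2004): Higher criticism for detecting sparse heterogeneous mixtures. {\em Ann. Statist.} {\bf 32}, 962--994.
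\item D\"umbgen, L. (2003): Optimal confidence bands for shape-restricted curves. {\em Bernoulli} {\bf 9}, 423--449.
\item Federer, H. (1959): Curvature measures. {\em Trans. Amer. Math. Soc.} {\bf 93}, 418--491.
\item Gin\'e, E. and Nickl, R. (2010): Confidence bands in density estimation. {\em Ann. Statist.} {\bf 38}, 1122--1170.
\item Hartigan, J.A. (1987): Estimation of a convex density contour in two dimensions. {\em J. Amer. Statist. Assoc.} {\bf 82}, 267--270.
\item Hengartner, N.W. and Stark, P.B. (1995): Finite-sample confidence envelopes for shape-restricted densities. {\em Ann. Statist.} {\bf 23}, 525--550.
\item Ingster, Yu.I. (1997): Some problems of hypothesis testing leading to infinitely divisible distributions. {\em Math. Methods Statist.} {\bf 6}, 47--69.
\item Janson, L. and Su, W. (2016): Familywise error rate control via knockoffs. {\em Electron. J. Stat.} {\bf 10}, 960--975.
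\item Low, M.G. (1997): On nonparametric confidence intervals. {\em Ann. Statist.} {\bf 25}, 2547--2554.
\item Mammen, E. and Polonik, W. (2013): Confidence regions for level sets. {\em J. Multivariate Anal.} {\bf 122}, 202--214.
\item Matheron, G. (1975): {\em Random Sets and Integral Geometry}. Wiley, New York.
\item M\"uller, M.M., Reeve, H.W.J., Cannings, T.I. and Samworth, R.J. (2023): Isotonic subgroup selection. {\em arXiv:2305.04852}.
\item Polonik, W. (1995): Measuring mass concentrations and estimating density contour clusters: an excess mass approach. {\em Ann. Statist.} {\bf 23}, 855--881.
\item Qiao, W. and Polonik, W. (2019): Nonparametric confidence regions for level sets: statistical properties and geometry. {\em arXiv:1903.01430}.
\item Rodr\'iguez-Casal, A. and Saavedra-Nieves, P. (2019): Minimax Hausdorff estimation of density level sets. {\em arXiv:1905.02897}.
\item Sch\"utt, C. and Werner, E. (1990): The convex floating body. {\em Math. Scand.} {\bf 66}, 275--290.
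\item Schweder, T. and Spj{\o}tvoll, E. (1982): Plots of $P$-values to evaluate many tests simultaneously. {\em Biometrika} {\bf 69}, 493--502.
\item Singh, A., Scott, C. and Nowak, R. (2009): Adaptive Hausdorff estimation of density level sets. {\em Ann. Statist.} {\bf 37}, 2760--2782.
\item Tsybakov, A.B. (1997): On nonparametric estimation of density level sets. {\em Ann. Statist.} {\bf 25}, 948--969.
\item Walther, G. (1997): Granulometric smoothing. {\em Ann. Statist.} {\bf 25}, 2273--2299.
\end{description}

\end{document}
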